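# A short proof that every $n$-manifold has a totally nonparallel immersion in $\mathbb R^{4n-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison proved that every smooth $n$-manifold immerses in $\mathbb R^{4n-1}$ with no parallel tangent lines at distinct points. We give a short proof that uses no singularity theory. Its tools are Sard's theorem, the degree of a map of spheres, and the Hahn–Banach theorem.

## 1. Introduction

An immersion $f\colon M\to\mathbb R^q$ is *totally nonparallel* if $df(T_xM)\cap df(T_yM)=0$ whenever $x\ne y$. Manifolds here are smooth, Hausdorff and second countable. They need not be compact or connected. By attaching a collar we may assume that they have no boundary.

**Theorem** (Harrison [5]). *Every manifold of dimension $n\ge1$ admits a totally nonparallel immersion into $\mathbb R^{4n-1}$.*

**Previous results.** The case of the circle is due to Segre [6]; see also [2]. General position gives the dimension $4n$ [5], as it gives $4n+1$ for the totally skew embeddings of Ghomi and Tabachnikov [3]. By a theorem of Davis [1], the dimension $4n-1$ is optimal for $\mathbb{RP}^n$ when $n$ is a power of $2$.

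The only previous proof I know is Harrison's, which is written for closed manifolds. It uses a stratification of the singular symmetric bilinear maps, cubic local models, the Thom–Porteous formula, Whitney's extension theorem for immersions, intrinsic derivatives, and two specially designed transversality theorems.

**What is new.** The proof below needs none of these, and it includes noncompact and disconnected manifolds. We keep Harrison's notion of a semifree map and his plan of correcting one coordinate at a time, which comes from Gromov–Eliashberg [4] and Szűcs [8]. There are three simplifications.

1. A formal solution is an actual map plus a compactly supported error term. Only the map is ever perturbed, so every general position statement is a count of equations and unknowns.
2. We correct a coordinate by *adding* a function supported where the other coordinates are already semifree. Points where semifreeness fails therefore need no analysis. The function is supplied by duality.
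3. The parity statement that starts the construction holds because the parallelograms inscribed in $f(M)$ form a $1$-manifold whose ends are the pairs of parallel tangent lines.

For closed $M$, the reader may take $K=M$ and $A=\varnothing$ throughout.

## 2. Preliminaries

Assume $n\ge2$ until the end of §5. Put $q=4n-1$ and fix a Riemannian metric on $M$. Let
$$X=\{\sigma=(x,u;y,v): x\ne y,\ u\in T_xM,\ v\in T_yM,\ |u|^2+|v|^2=1\}.$$
This is a manifold of dimension $q$. Call $x$ and $y$ the *feet* of $\sigma$, and write $X_K$ for the set of points with both feet in $K$. For a smooth map $f$ on $M$, put
$$Df(\sigma)=df_x(u)+df_y(v).$$
Then **$f$ is a totally nonparallel immersion if and only if $Df$ has no zero.**

There are two involutions of $X$, given by $-\sigma=(x,-u;y,-v)$ and $\bar\sigma=(y,v;x,u)$. A function $\alpha$ on $X$ is *equivariant* if $\alpha(-\sigma)=-\alpha(\sigma)$ and $\alpha(\bar\sigma)=\alpha(\sigma)$. Every $Df$ is equivariant.

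### Nearby points

A map $g\colon M\to\mathbb R^m$ is *semifree* at $p$ if, in a chart,
$$dg_p(w)+d^2g_p(a,b)\ne0\qquad\text{whenever } a\neq0 \text{ and } (w,b)\ne(0,0).\tag{1}$$
The condition does not depend on the chart, since a change of chart only adds to $w$ a term bilinear in $(a,b)$. It suffices to test (1) on the compact $(3n-2)$-manifold $|a|=|(w,b)|=1$. Hence it is an open condition on the pair $(dg_p,d^2g_p)$.

**Lemma 1.** *Let $g$ be semifree at $p$. Then $p$ has arbitrarily small open neighbourhoods $U\subset U'$ such that every $f$ sufficiently $C^2$-close to $g$ on $U'$ has these properties: $f$ is semifree on $U$; $Df\ne0$ on $X_U$; and $f(x)+f(y)\ne f(x')+f(y')$ for any four distinct points of $U$.*

*Proof.* Take a small coordinate ball $U$ centred at $p$, and let $U'=3U$. For points of $U$ we have
$$Df(\sigma)=df_x(u+v)+\int_0^1 d^2f_{x+s(y-x)}(y-x,v)\,ds.$$
With $a=x'-x$, $b=y'-x$ and $w=y-x-a-b$, we also have
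$$f(x)+f(y)-f(x')-f(y')=\int_0^1 df_{y-sw}(w)\,ds+\int_0^1\!\!\int_0^1 d^2f_{x+sa+tb}(a,b)\,ds\,dt.$$
Both right-hand sides have the form (1), with $(dg_p,d^2g_p)$ replaced by a nearby pair. All three claims follow by openness. ∎

**Definition.** A *formal solution* over a compact set $K\subset M$ is a pair $(f,\alpha)$ such that:

- $f\colon M\to\mathbb R^q$ is smooth, and semifree on $K$;
- $\alpha\colon X\to\mathbb R^q$ is smooth, equivariant and compactly supported;
- $Df+\alpha$ has no zero on $X_K$.

If $\alpha=0$, we call $f$ a *solution* over $K$.

Formal solutions are **stable**: $(f',\alpha)$ is again one if $f'$ is sufficiently $C^2$-close to $f$ on a given compact neighbourhood of $K$. Indeed, cover $K$ by finitely many sets $U$ from Lemma 1, so small that $\alpha=0$ on each $X_U$. The rest of $X_K$ is compact.

### Counting equations

Embed $M$ in a Euclidean space. Let $V$ be the space of polynomials of degree at most $d$, with $d$ so large that their $2$-jets at any four distinct points can be prescribed. To make a map $g\colon M\to\mathbb R^m$ *generic* means to add to it an element $\varphi\in V^m$ lying outside a suitable null set. This $\varphi$ can be arbitrarily small.

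We use the parametric form of Sard's theorem as follows.

> Let $\ell_1(\eta),\dots,\ell_k(\eta)\in V^*$ be linearly independent and let $c_1(\eta),\dots,c_k(\eta)\in\mathbb R^m$, all depending smoothly on a point $\eta$ of a manifold $Y$. For almost every $\varphi\in V^m$, the equations $\ell_j(\eta)\varphi=c_j(\eta)$ cut out transversally a submanifold of $Y$ of dimension $\dim Y-km$.

This holds because the equations are already submersive in $\varphi$. The solution set is empty if its dimension is negative, and countable if its dimension is zero.

## 3. Formal solutions exist

A generic $f\colon M\to\mathbb R^q$ has the following properties. In each count $k=1$.

(i) It is semifree everywhere, since $n+(3n-2)<q$.

(ii) It is injective, and $f(x)+f(y)\ne2f(z)$ for distinct $x,y,z$, since $2n<3n<q$.

(iii) The zeros of $Df$ are nondegenerate, since $\dim X=q$.

(iv) The quadruples of distinct points with $f(x)+f(y)=f(x')+f(y')$ form a $1$-manifold, since $4n-q=1$.

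By (i), (iii) and Lemma 1, $Df$ has finitely many zeros in $X_K$ for each compact $K$.

Let $B$ be the manifold of unordered pairs of distinct points of $M$. The quotient $P$ of $X$ by its two involutions is the projectivized tangent bundle of $B$. Equivariant maps $X\to\mathbb R^q$ are sections of $L^{\oplus q}$, where $L\to P$ is the dual of the tautological line bundle.

The next argument adapts Whitney's pairing of singular points along double curves [9].

**Lemma 2.** *If $M$ is closed and $f$ satisfies (i)–(iv), then $Df$ has an even number of zeros in each component of $P$.*

*Proof.* Define $F\colon B\to\mathbb R^q$ by $F\{x,y\}=f(x)+f(y)$. Let $W$ be the set of unordered pairs $\{z,z'\}$ of distinct points of $B$ with $F(z)=F(z')$. By (ii) and (iv), $W$ is a $1$-manifold.

Consider a sequence in $W$ with no convergent subsequence. We may assume that its four points converge in $M$, to points $x,y,x',y'$ that are not all distinct. By (ii), $\{x,y\}=\{x',y'\}$. By Lemma 1, $x\ne y$. So $z$ and $z'$ converge to the same point of $B$.

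In a chart of $B$ at that point, write $\{z,z'\}=\{c-r\xi,c+r\xi\}$ with $r>0$ and $|\xi|=1$. The equation of $W$ becomes
$$\int_{-1}^1 dF_{c+sr\xi}(\xi)\,ds=0 .$$
This equation is smooth at $r=0$, where it says that $(c,\pm\xi)\in P$ is a zero of $Df$. By (iii) and the implicit function theorem, it has exactly one solution $(c,\pm\xi)$ near each such zero for each small $r$.

Thus adjoining the zeros of $Df$ turns $W$ into a compact $1$-manifold whose boundary is the set of zeros. Its arcs pair off the zeros. Following $z$ along an arc gives a path in $B$, and the fibres of $P\to B$ are connected. So paired zeros lie in the same component of $P$. ∎

Call a compact set $A\subset M$ *full* if every component of $M\setminus A$ with compact closure is a component of $M$. The empty set is full.

**Proposition 3.** *Let $A\subset K$ be compact, with $A$ full. Suppose that $f$ satisfies (i)–(iv) and that $Df\ne0$ on $X_A$. Then there is a formal solution $(f,\alpha)$ over $K$ with $\alpha=0$ on $X_A$.*

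*Proof.* Let $\Omega\subset P$ be the open set where some foot lies outside $A$. We remove the finitely many zeros with both feet in $K$ by changing the section $Df$ on a compact subset of $\Omega$. The total change is $\alpha$. Consider such a zero, with feet $x\notin A$ and $y$.

*Suppose both feet lie in compact components of $M$.* The component of $x$ misses $A$, so the component of $P$ containing our zero lies in $\Omega$. It contains an even number of zeros, by Lemma 2 applied to the components of $x$ and $y$. We cancel them in pairs.

Along a projective line in a fibre $\mathbb{RP}^{2n-1}$ of $P\to B$, the bundle $TP$ is orientable, because the fibre is orientable and has trivial normal bundle. The bundle $L^{\oplus q}$ is not orientable along this loop, because $q$ is odd. Inserting the loop if necessary, we can therefore join two zeros by an embedded arc, avoiding the other zeros, so that they have opposite indices in a ball around the arc. On the boundary of this ball the section has degree zero. By Hopf's theorem it extends over the ball without zeros.

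*Suppose some foot lies in a noncompact component.* If $x$ does, move $x$ out of $K$ within $M\setminus A$, using fullness. Otherwise fix $x$ and move $y$ out of $K$. Since $n\ge2$, the moving foot can avoid the other one. This gives an arc in $\Omega$, which we may take to be embedded and to avoid the other zeros. Push the zero to its far end by an isotopy supported near the arc. ∎

## 4. Removing the error term

We shall remove the components of $\alpha$ one at a time. A component of $Df+\alpha$ matters only where the other
$$m=4n-2$$
components vanish. We first describe this set.

**Lemma 4.** *Let $\beta\colon X\to\mathbb R^m$ be smooth and equivariant. For generic $g\colon M\to\mathbb R^m$, the set $\Sigma=\{Dg+\beta=0\}$ is a $1$-manifold with the following properties.*

*(a) The map $g$ is semifree at the feet of every point of $\Sigma$.*

*(b) For each $p\in M$, the vectors $u$ of the points $\sigma\in\Sigma$ with $x=p$, taken one from each pair $\pm\sigma$, are linearly independent.*

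*(c) For $p$ outside a countable set $E\subset M$, there is at most one such pair. At it, $u$ and the velocity $\dot x$ of the first foot along $\Sigma$ are linearly independent.*

*Proof.* Recall that $\dim X=m+1$. We count the following configurations of points of $\Sigma$, in which $\sigma'\ne\pm\sigma$.

| | Configuration | $\dim Y$ | $k$ | $\dim Y-km$ |
|---|---|---|---|---|
| 1 | $\sigma$ | $m+1$ | 1 | $1$ |
| 2 | $\sigma$ with $u=0$ | $m+1-n$ | 1 | $1-n$ |
| 3 | $\sigma$, and a failure of (1) at $x$ | $(m+1)+(3n-2)$ | 2 | $1-n$ |
| 4 | $\sigma$, and a unit $\xi\in T_\sigma\Sigma$ with $\dot x\in\mathbb Ru$ | $(m+1)+(m+1-n)$ | 2 | $2-n$ |
| 5 | $\sigma,\sigma'$ with $x=x'$ | $2(m+1)-n$ | 2 | $2-n$ |
| 6 | $\sigma,\sigma'$ with $x=x'$ and $y=y'$ | $2(m+1)-2n$ | 2 | $2-2n$ |
| 7 | $\sigma,\sigma'$ with $x=x'$ and $u'\in\mathbb Ru$ | $2(m+1)-(2n-1)$ | 2 | $3-2n$ |
| 8 | three points with the same $x$ and distinct $y$ | $3(m+1)-2n$ | 3 | $3-2n$ |

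We must check that the functionals in each row are independent. Each point $\sigma$ contributes the nonzero functional $h\mapsto Dh(\sigma)$. This settles rows 1 and 2. By row 2 and symmetry, we may restrict the other rows to points with $u\ne0$ and $v\ne0$. In rows 5–7 the two functionals are then not proportional. In row 8 each functional involves a point that the others do not. In row 3 the additional functional is nonzero and involves only $x$.

In row 4 the additional equation is $d(Dg+\beta)_\sigma(\xi)=0$, for a unit vector $\xi=(\dot x,\dot u;\dot y,\dot v)\in T_\sigma X$. In charts, its functional is
$$h\mapsto d^2h_x(\dot x,u)+d^2h_y(\dot y,v)+dh_x(\dot u)+dh_y(\dot v).$$
If this is a multiple of $h\mapsto Dh(\sigma)$, then $\dot x=\dot y=0$ and $(\dot u,\dot v)\in\mathbb R(u,v)$. Since $\xi$ is then tangent to the sphere $|u|^2+|v|^2=1$, we get $\xi=0$, a contradiction.

Row 1 shows that $\Sigma$ is a $1$-manifold, and row 3 gives (a). Rows 2 and 6–8 are empty, so over any $p$ there are at most two pairs $\pm\sigma$, with nonzero and nonparallel vectors $u$. This gives (b). Rows 4 and 5 are countable, which gives (c). ∎

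Rows 6–8 and the set $E$ are needed only when $n=2$.

On such a curve, every equivariant function is approximately of the form $Dh$. We prove this by duality, in the spirit of Sullivan [7].

**Lemma 5.** *Let $\Sigma$ be as in Lemma 4. Let $C\subset\Sigma$ be compact and invariant under both involutions, and let $U\subset M$ be open. Let $\theta\colon C\to\mathbb R$ be continuous and equivariant, and zero at all points with no foot in $U$. Then $\theta$ is a uniform limit of functions $Dh|_C$ with $h\in C_c^\infty(U)$.*

*Proof.* By the Hahn–Banach and Riesz theorems, it suffices to show that a finite signed measure $\mu$ on $C$ annihilating all these $Dh$ also annihilates $\theta$. All the functions involved are equivariant. By averaging, we may therefore assume that $\mu$ changes sign under $\sigma\mapsto-\sigma$ and is invariant under $\sigma\mapsto\bar\sigma$. Then
$$\int_C dh_x(u)\,d\mu=0\qquad\text{for all }h\in C_c^\infty(U).\tag{2}$$
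Let $T$ be the set of first feet of points of $\operatorname{supp}\mu$. It is compact. By symmetry, it suffices to prove that $T\cap U=\varnothing$.

First let $\sigma\in C$ have first foot $p\in U\setminus E$. By (c), the map $x$ embeds a small open arc $I\subset\Sigma$ around $\sigma$, and there is a function $\rho$ near $p$ with $\rho=0$ on $x(I)$ and $d\rho(u)>0$ on $I$. By (c) and compactness, every point of $C$ with first foot near $p$ lies in $I\cup(-I)$. Taking $h=\psi\rho$ in (2) gives
$$2\int_{I\cap C}\psi(x)\,d\rho(u)\,d\mu=0$$
for every smooth $\psi$ supported near $p$. So $\mu$ vanishes near $\sigma$.

Hence $T\cap U\subset E$. This set is countable and locally compact. If it is nonempty, Baire's theorem gives it an isolated point $p$. By (b), the points of $\operatorname{supp}\mu$ with first foot $p$ are finitely many atoms $\pm\sigma_j$, with masses $\pm c_j\ne0$. Applying (2) to functions supported near $p$ gives $\sum c_ju_j=0$. This contradicts (b). ∎

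**Proposition 6.** *Let $A\subset K$ be compact, and let $(f,\alpha)$ be a formal solution over $K$ with $\alpha=0$ on $X_A$. Then there are solutions over $K$ arbitrarily $C^\infty$-close to $f$ on $A$.*

*Proof.* It suffices to replace one component $\alpha_i$ by $0$, leaving the other components of $\alpha$ unchanged and changing $f$ arbitrarily little on $A$. We then do this for $i=1,\dots,q$.

Let $g$ and $\beta$ be obtained from $f$ and $\alpha$ by omitting the $i$th component. By stability we may make $g$ generic, so that Lemma 4 applies to $\Sigma=\{Dg+\beta=0\}$.

The feet of the points of $\Sigma\cap\operatorname{supp}\alpha_i$ form a compact set. By (a), this set has an open neighbourhood $N$ such that $g$ is semifree on $\overline N$. Put
$$C=\{\sigma\in\Sigma\cap X_K:\text{ some foot of $\sigma$ lies in }\overline N\}.$$
This set is compact. Otherwise it would contain a sequence whose two feet converge to the same point of $\overline N$. Along that sequence we would eventually have $\beta=0$, hence $Dg=0$, contrary to Lemma 1.

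The function $Df_i+\alpha_i$ has no zero on $\Sigma\cap X_K$, so $|Df_i+\alpha_i|\ge\delta$ on $C$ for some $\delta>0$. A point of $C$ where $\alpha_i\neq0$ has both feet in $N$ and at least one foot outside $A$. So Lemma 5 gives $h\in C_c^\infty(N\setminus A)$ with
$$|Dh-\alpha_i|<\delta\quad\text{on }C.$$
On the rest of $\Sigma\cap X_K$, both $Dh$ and $\alpha_i$ vanish. Thus $D(f_i+h)$ has no zero on $\Sigma\cap X_K$.

Replace $(f_i,\alpha_i)$ by $(f_i+h,0)$. The new $Df+\alpha$ has no zero on $X_K$, since its $i$th component is nonzero on $\Sigma\cap X_K$ and some other component is nonzero off $\Sigma$. The new $f$ is semifree on $N$ because $g$ is. It is unchanged off $\operatorname{supp}h$, so it is semifree on all of $K$, and adding $h$ has not changed it near $A$. ∎

## 5. Proof of the theorem

**Closed manifolds, $n\ge2$.** Take a generic $f\colon M\to\mathbb R^{4n-1}$. Propositions 3 and 6, with $K=M$ and $A=\varnothing$, give a solution over $M$. It is a totally nonparallel immersion.

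**Arbitrary manifolds, $n\ge2$.** Exhaust $M$ by full compact sets $K_j$, with $K_0=\varnothing$ and $K_j\subset\operatorname{int}K_{j+1}$. To obtain arbitrarily large full sets, take a regular sublevel set of a proper function $M\to[0,\infty)$, and add the finitely many complementary components that touch it and have compact closure.

Start with any map $f^0$. Given a solution $f^j$ over $K_j$, make it generic, using stability, and apply Propositions 3 and 6 with $A=K_j$ and $K=K_{j+1}$. This gives a solution $f^{j+1}$ over $K_{j+1}$, as close as we wish to $f^j$ in $C^{j+2}(K_j)$.

By stability, for each $j\ge1$ there is $\varepsilon_j>0$ such that every smooth map within $\varepsilon_j$ of $f^j$ in $C^2(K_j)$ is a solution over $K_{j-1}$. Choose the successive changes so small that the $f^j$ converge in $C^\infty$ on compact sets, to a limit satisfying all these bounds. The limit is a solution over every $K_j$, so it is a totally nonparallel immersion.

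**The case $n=1$.** For $0<c<\tfrac12$, define a curve $\gamma_c$ in $\mathbb R^3$ by
$$\gamma_c'(t)=(1-2c\cos3t)\,(\cos t,\ \sin t,\ c+\cos3t).$$
This vector is nowhere zero and has mean zero, so $\gamma_c$ is an immersed circle. Suppose that $\gamma_c'(t)$ and $\gamma_{c'}'(s)$ are parallel. The first two coordinates give $s=t$ or $s=t+\pi$ modulo $2\pi$. The third then gives $c'=c$ in the first case, and the impossible $c'=-c$ in the second.

A $1$-manifold has countably many components, and each embeds in a circle. Using a different $c$ for each component completes the proof. ∎

## References

1. D. M. Davis, *On the unordered configuration space $C(RP^n,2)$*, arXiv:1905.10339.
2. M. Ghomi and B. Solomon, *Skew loops and quadric surfaces*, Comment. Math. Helv. 77 (2002).
3. M. Ghomi and S. Tabachnikov, *Totally skew embeddings of manifolds*, Math. Z. 258 (2008), 499–512.
4. M. Gromov and Ya. Eliashberg, *Removal of singularities of smooth mappings*, Math. USSR Izv. 5 (1971).
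5. M. Harrison, *Introducing totally nonparallel immersions*, Adv. Math. 374 (2020); arXiv:1907.11312.
6. B. Segre, *Sulle coppie di tangenti fra loro parallele relative ad una curva chiusa sghemba*, in *Hommage au Professeur Lucien Godeaux*, Louvain, 1968.
7. D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. 36 (1976).
8. A. Szűcs, *The Gromov–Eliashberg proof of Haefliger's theorem*, Studia Sci. Math. Hungar. 17 (1982).
9. H. Whitney, *The singularities of a smooth $n$-manifold in $(2n-1)$-space*, Ann. of Math. 45 (1944).
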